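\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Lb}{\mathscr L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\distq}{\operatorname{dist}_Q}

\title{Symplectic manifolds as limits of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34, 53D50; 46L87, 47B35}
\keywords{Quantum metric spaces, Berezin--Toeplitz quantization, fuzzy spaces, spectral triples}

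\begin{document}

\begin{abstract}
We study the metric geometry of the Berezin--Toeplitz matrix algebras of a closed symplectic manifold. An embedding of the manifold in Euclidean space equips each of these algebras with a Dirac operator. We show that the resulting spectral metric spaces converge to the manifold in the quantum Gromov--Hausdorff propinquity, at the exact rate $k^{-1/2}$ in the level $k$ of the quantization. Every Riemannian metric arises in the limit for some embedding. The spectra of the Dirac operators converge as well. This extends Rieffel's theorem that matrix algebras converge to the sphere to manifolds without any symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Berezin--Toeplitz quantization associates a sequence of full matrix algebras $\M_k$ to a closed K\"ahler manifold $M$ with a prequantum line bundle, and the construction extends to symplectic manifolds, \cite{BG,BMS,Ch16}. In the physics of matrix models these algebras serve as fuzzy versions of $M$. One embeds $M$ in Euclidean space, replaces the coordinate functions by their Toeplitz matrices $X_1,\ldots,X_m$, and reads off the geometry from commutators with these matrices, \cite{AHH,St}. Rieffel's quantum Gromov--Hausdorff distance and Latr\'emoli\`ere's propinquity give a precise meaning to the expectation that this geometry approaches that of $M$, \cite{Ri04a,La16}. Rieffel proved convergence for the sphere and the other integral coadjoint orbits of compact Lie groups, \cite{Ri04b,Ri16,Ri23}, and Latr\'emoli\`ere proved it for tori, \cite{La21,La26}.

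These proofs rely on an ergodic action of a compact group, and related approximation results use a quantum group in the same role, \cite{AKK,CGH}. For a manifold without such an action, for instance a surface of genus two, the convergence problem has to our knowledge remained open. Any compact metric space is a limit of full matrix algebras if the seminorms are built for that purpose from its metric, \cite{AL}. The problem is whether the matrices $X_a$ themselves carry the metric.

Our main result, Theorem \ref{t:main}, is that they always do. We use the Dirac operator $D_k = k\sum_a [X_a,\,\cdot\,]\ot\ga_a$. For large $k$ it turns $\M_k$ into a spectral metric space, and the distance from this space to $M$ lies between two constant multiples of $k^{-1/2}$, both for Rieffel's distance and for the propinquity. The limit carries the geodesic distance of a Riemannian metric $G$, which up to a conformal factor is the effective metric of \cite{St}. It is the K\"ahler metric when the embedding is isometric, and every Riemannian metric arises from some embedding. Since a symplectic form can be perturbed and rescaled to an integral one, every closed connected Riemannian manifold that admits a symplectic form is such a limit.

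We also prove that $D_k$ converges in norm resolvent sense to an operator of Dirac type on $M$, and that the eigenvalues of the matrix Laplacian converge with their multiplicities, see Theorems \ref{t:dirac} and \ref{t:laplace}. The matrix Laplacian is known to act correctly on the Toeplitz operator of a fixed smooth function, \cite{AHH,AIK}, and the spectrum of the Berezin transform is understood, \cite{IKPS}. However, if $\dim M=2n$, the slowly varying functions account for only about $k^n$ of the roughly $k^{2n}$ dimensions of $\M_k$. The difficulty, in both the metric and the spectral problem, is to show that all other matrices have large derivatives. We do not treat the spectral propinquity of \cite{La22}, which would be a natural next step.

Let us describe the method, which has a parallel in the work of Aguilar and Kaad on the Podle\'s sphere, \cite{AK}. They do not average over a group. They cut the algebra into fibers which are Hilbert spaces, solve the first order equation that the derivation induces on each fiber, and recover an element from its derivative by a bounded \emph{quantum integral} made of two parts. We work with the fibers $\M_kP(y)$, where $P(y)$ is the projection onto the coherent state at $y\in M$. On such a fiber the commutators $\pa A=(ik[X_a,A])_a$ give a first order differential equation, which we integrate along the geodesics issuing from $y$. This controls the integral kernel of $A$ near the diagonal, and a Fourier integral controls the rest. Borrowing their formulation, we express the outcome as an operator $\int$ of norm $O(k^{-1/2})$ with
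\[
\int \pa A = A - T\si(A),
\]
where $T$ is the Toeplitz map and $\si$ is the Berezin symbol.

Two further ingredients are borrowed. The comparison of Toeplitz operators with Kostant--Souriau operators goes back to Tuynman, \cite{Tu}, and was used for sharp commutator estimates by Charles and Polterovich, \cite{CP}. Approximating an operator by one supported near the diagonal is familiar from Fock space theory and coarse geometry, \cite{BI,ST}.

\section{Preliminaries on quantum metric spaces}

\subsection{Seminorms from spectral triples}
Let $\mathfrak A$ be a unital $C^*$-algebra. Let $L$ be a lower semicontinuous seminorm on its selfadjoint part, with values in $[0,\infty]$, which is finite on a dense subspace and vanishes exactly on the scalars.

\begin{dfn}[\cite{Ri04a,BMR}]
The pair $(\mathfrak A,L)$ is a \emph{compact quantum metric space} if the metric
\[
mk_L(\varphi,\psi):=\sup\{|\varphi(a)-\psi(a)| : L(a)\le1\}
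\]
induces the weak$^*$ topology on the state space. It is a \emph{compact spectral metric space} if moreover $L(a)=\|[D,a]\|$ for a spectral triple over $\mathfrak A$ with a faithful representation.
\end{dfn}

The condition on the topology is automatic in finite dimensions. A compact metric space $Y$ is regarded as a compact quantum metric space by giving $C(Y)$ the Lipschitz constant as seminorm.

\subsection{Distances between quantum metric spaces}
Let $(\mathfrak A,L_{\mathfrak A})$ and $(\mathfrak B,L_{\mathfrak B})$ be compact quantum metric spaces. A seminorm $\widetilde L$ making $\mathfrak A\oplus\mathfrak B$ a compact quantum metric space is \emph{admissible} if its two quotient seminorms are $L_{\mathfrak A}$ and $L_{\mathfrak B}$. Rieffel's distance $\distq$ is the infimum, over admissible $\widetilde L$, of the Hausdorff distance for $mk_{\widetilde L}$ between the two state spaces, \cite{Ri04a}.

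The propinquity $\Lambda$ is defined for Leibniz seminorms, and these include Lipschitz constants and commutator norms. We need only the following two facts about it. The second is the bound by the length of a bridge.

\begin{thm}[Latr\'emoli\`ere, \cite{La16}]\label{t:bridge}
We have $\distq\le2\Lambda$. Moreover, let $\mathfrak D$ be a unital $C^*$-algebra containing unital copies of $\mathfrak A$ and $\mathfrak B$, and let $P\in\mathfrak D$ be a nonzero projection. Suppose that:
\begin{enumerate}
\item for every $a$ with $L_{\mathfrak A}(a)\le1$ there is a $b$ with $L_{\mathfrak B}(b)\le1$ and $\|aP-Pb\|\le\ep$, and for every such $b$ there is such an $a$;
\item every state of $\mathfrak A$, and every state of $\mathfrak B$, is within $mk$-distance $\ep$ of the restriction of a state $\varphi$ of $\mathfrak D$ with $\varphi(P)=1$.
\end{enumerate}
Then the propinquity between the two spaces is at most $\ep$.
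\end{thm}

\section{The spectral triples on the matrix algebras}
We fix a closed connected symplectic manifold $(M,\omega)$ of dimension $2n\ge2$ and a Hermitian line bundle $\Lb$ with a unitary connection $\nabla$ of curvature $-i\omega$. We also fix a compatible almost complex structure $J$. We write $g=\omega(\cdot,J\cdot)$ for the associated metric, $\de(p,y)$ for its distance function, and $\mu=\omega^n/n!$.

The integer $k$ is always large. The letters $c,C$ denote positive constants which may depend on data fixed in advance. They do not depend on $k$, nor on the functions $f$, the operators $A,B$ and the points being estimated.

\subsection{Toeplitz operators and symbols}
We identify an integral operator on $L^2(M,\Lb^k)$ with its kernel, which is a section of $\Lb^k\boxtimes\overline{\Lb}{}^k$ and restricts to a function on the diagonal. Covariant derivatives in the first and second variable are written $\nabla'$ and $\nabla''$. The next theorem is the only input from semiclassical analysis. We refer to \cite{BS,Ch03} for the K\"ahler case and to \cite{BG,SZ,Ch16} for the general case. These references give full asymptotic expansions, of which we keep only what is needed.

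\begin{thm}\label{t:kernel}
There are finite dimensional subspaces $H_k\subseteq C^\infty(M,\Lb^k)$, with orthogonal projections $\Pi=\Pi_k$, and a smooth section $E$ of $\Lb\boxtimes\overline\Lb$ with the following properties.
\begin{enumerate}
\item On the diagonal, $E=1$ and $\nabla E=0$. Moreover $|E|\le e^{-c\de^2}$, and $\nabla'_WE=O(\de^2)$ for every vector field $W$ of type $(0,1)$.
\item For every $l$ we can write $\Pi=k^nE^kb_k+F_k$ with smooth functions $b_k$, in such a way that, for some $C$ and $j$ depending on $l$,
\[
|b_k|+|db_k|\le C(1+\sqrt k\,\de)^j,\qquad |F_k|+|\nabla F_k|\le Ck^{-l}.
\]
\item The function $\rho(p):=\Pi(p,p)$ equals $(k/2\pi)^n(1+O(k^{-1}))$ uniformly.
\end{enumerate}
If $J$ is integrable, one may take $H_k$ to be the space of holomorphic sections of $\Lb^k$.
\end{thm}

We fix any such spaces and put $\M_k:=\operatorname{End}(H_k)$. An element $A\in\M_k$ is identified with the operator $\Pi A\Pi$ on $L^2(M,\Lb^k)$. Let $e_p\in H_k$ be a unit vector proportional to $\Pi(\cdot,p)$ and let $P(p)$ be the projection onto it. The Toeplitz map and the Berezin symbol are the unital completely positive maps
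\[
T(f):=\Pi f\Pi,\qquad \si(A)(p):=\langle e_p,Ae_p\rangle=A(p,p)/\rho(p).
\]

Throughout, $s\in\{2,\infty\}$. For functions, $\|\cdot\|_s$ is the norm of $L^s(M,\mu)$. For operators, $\|\cdot\|_\infty$ is the operator norm and $\|A\|_2^2:=(2\pi/k)^n\operatorname{Tr}(A^*A)$. For the $2$-norms, the adjoint of $T$ is $T^*=(2\pi/k)^n\rho\,\si$, and $\|T(f)\|_2^2\le\|f\Pi\|_2^2=(2\pi/k)^n\int|f|^2\rho\,d\mu$. Hence, as maps between the spaces with $2$-norms,
\begin{equation}\label{eq:norms}
\|T\|\le1+Ck^{-1},\qquad\|\si\|\le1+Ck^{-1},\qquad\|T^*-\si\|\le Ck^{-1}.
\end{equation}

\subsection{The Dirac operators}
For $h\in C^\infty(M,\R)$ we define a vector field $V_h$ and a derivation $\pa_h$ of $\M_k$ by
\[
\omega(\cdot,V_h)=dh,\qquad \pa_hA:=ik[T(h),A].
\]
We fix a smooth embedding $x=(x_1,\ldots,x_m):M\to\R^m$ and abbreviate $X_a:=T(x_a)$, $V_a:=V_{x_a}$ and $\pa_a:=\pa_{x_a}$. We put $\pa A:=(\pa_aA)_{a=1}^m$ and $\|\pa A\|_s^2:=\sum_a\|\pa_aA\|_s^2$. Let $\ga_1,\ldots,\ga_m$ be anticommuting selfadjoint unitaries on a nonzero finite dimensional Hilbert space $\Sp$.

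\begin{dfn}
The algebra $\M_k$ acts by left multiplication on the Hilbert space $\M_k\ot\Sp$, formed with the $2$-norm. The \emph{Dirac operator} and its seminorm are
\[
D_k:=-i\sum_a\pa_a\ot\ga_a,\qquad L_k(A):=\|[D_k,A]\|=\Big\|\sum_a\pa_aA\ot\ga_a\Big\|_\infty.
\]
\end{dfn}

The anticommutator with $1\ot\ga_a$ isolates the $a$-th term, so $\|\pa_aA\|_\infty\le L_k(A)$. For the round sphere in $\R^3$, the operator $D_k$ is the one from \cite{GP}, up to scaling and an additive constant.

Since $x$ is an immersion, the vectors $V_a(p)$ span $T_pM$. So the formula $|\xi|_G^2:=\sum_a\xi(V_a)^2$ on cotangent vectors defines a Riemannian metric $G$. The operator
\[
D:=-i\sum_aV_a\ot\ga_a
\]
on $L^2(M,\mu)\ot\Sp$ is elliptic, and it is selfadjoint on the Sobolev space $W^{1,2}$. For a real Lipschitz function $f$, the seminorm
\[
L(f):=\Big\|\sum_aV_af\ot\ga_a\Big\|_\infty=\operatorname{ess\,sup}|df|_G
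\]
is the Lipschitz constant for the geodesic distance of $G$.

\begin{lemma}\label{l:nash}
Every Riemannian metric on $M$ equals $G$ for a suitable embedding $x$. If $x$ is isometric for $g$, then $G=g$.
\end{lemma}
\begin{proof}
We have $V_af=-dx_a(V_f)$, so $|df|_G=|dx(V_f)|$. Thus $G$ corresponds to the metric induced by $x$ under the isomorphism $T^*M\cong TM$ given by $\omega$. By Nash's theorem the induced metric is arbitrary. The last claim holds because $|V_f|_g=|df|_g$.
\end{proof}

\section{Localized kernels}
We put $w(p,y):=1+\sqrt k\,\de(p,y)$.

\begin{dfn}
For $\alpha\in\R$, the class $\K^\alpha$ consists of the sequences $K=(K_k)$ of continuous kernels such that $|K|\le C_Nk^{n+\alpha}w^{-N}$ for every $N$. We allow scalar valued kernels as well. For an operator $B$ with continuous kernel, its norm on the \emph{fiber} over $y\in M$ is
\[
|B|_y:=k^{-n/2}\|B(\cdot,y)\|_{L^2}.
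\]
\end{dfn}

For $B\in\M_k$ the number $|B|_y$ is comparable to $\|BP(y)\|_\infty$, which explains the name.

\begin{lemma}\label{l:calc}
Let $K\in\K^\alpha$ and $K'\in\K^\beta$.
\begin{enumerate}
\item We have $K^*\in\K^\alpha$, $KK'\in\K^{\alpha+\beta}$ and $\|K\|_\infty\le Ck^\alpha$. If $h$ is smooth, then $[h,K]\in\K^{\alpha-1/2}$.
\item If $B$ has a continuous kernel, then $|(KB)(p,y)|\le Ck^{n+\alpha}|B|_y$, and the function $y\mapsto|BK|_y$ has $L^s$-norm at most $Ck^\alpha\|B\|_s$.
\item If $f\in W^{1,s}(M)$, then $\|[f,K]\|_s\le Ck^{\alpha-1/2}\|df\|_s$. The same bound holds for the $L^s$-norm of $p\mapsto\int|K(p,y)|\,|f(y)-f(p)|\,d\mu(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $k^n\int w(p,y)^{-N}d\mu(y)\le C$ for $N>2n$, and $w(p,y)\le w(p,z)w(z,y)$. Together with $\de\le k^{-1/2}w$ and the Schur test, this gives (1), and it gives (3) for $s=\infty$.

The rows and columns of $K$ have $L^2$-norm at most $Ck^{n/2+\alpha}$. This yields the first claim in (2) by Cauchy--Schwarz, and the second claim for $s=\infty$. For $s=2$ use $\int|BK|_y^2\,d\mu(y)=(2\pi)^{-n}\|BK\|_2^2$.

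For $s=2$, the squares of both quantities in (3) are at most
\begin{equation}\label{eq:double}
C_Nk^{n+2\alpha}\iint w(p,y)^{-N}|f(y)-f(p)|^2\,d\mu(p)\,d\mu(y).
\end{equation}
Write $y=\exp_pv$ and integrate $df$ along the geodesic. The Jacobian of $\exp$ is bounded for $|v|\le\operatorname{diam}M$, and the geodesic flow preserves the Liouville measure. Hence
\[
\iint_{\de(p,y)\le t}|f(y)-f(p)|^2\,d\mu(p)\,d\mu(y)\le Ct^{2n+2}\|df\|_2^2\qquad\text{for all }t>0.
\]
Summing over $t=2^jk^{-1/2}$, $j\ge0$, with $N>2n+2$, bounds \eqref{eq:double} by $Ck^{2\alpha-1}\|df\|_2^2$.
\end{proof}

For $h\in C^\infty(M,\R)$, consider the Kostant--Souriau operator $Q_h:=\nabla_{V_h}+ikh$ on sections of $\Lb^k$. It is formally skew-adjoint, because $V_h$ preserves $\mu$. If $B$ has a smooth kernel, integration by parts shows that $[Q_h,B]$ has the kernel
\begin{equation}\label{eq:Qhat}
\widehat Q_hB:=\nabla'_{V_h}B+\nabla''_{V_h}B+ik\big(h(p)-h(y)\big)B.
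\end{equation}

\begin{lemma}\label{l:structure}
Let $U$ be a smooth complex vector field and let $h\in C^\infty(M,\R)$. Then $\Pi\in\K^0$ and $\nabla_U\Pi\in\K^{1/2}$. If $U$ has type $(0,1)$, then $\nabla_U\Pi\in\K^0$. Moreover,
\[
S_h:=ikT(h)-Q_h\Pi\in\K^0.
\]
\end{lemma}
\begin{proof}
Since $w\le C\sqrt k$ and $l$ is arbitrary in Theorem \ref{t:kernel}, the remainder $F_k$ may be ignored. Any power of $w$ is absorbed by $|E|^{k-1}\le e^{-c(k-1)\de^2}$. So $\Pi\in\K^0$. The two claims on $\nabla_U\Pi$ follow from
\[
\nabla'_U(E^kb_k)=kE^{k-1}(\nabla'_UE)\,b_k+E^k\,db_k(U,0),
\]
since $k\nabla'_UE$ is $O(k^{1/2}w)$ in general and $O(w^2)$ for $U$ of type $(0,1)$.

We next show that $[Q_h,\Pi]\in\K^0$. Put $\widehat V:=(V_h,V_h)$ and let $\widehat Q$ be the operator \eqref{eq:Qhat} for $k=1$. Then
\[
\widehat Q_h(E^kb_k)=kE^{k-1}(\widehat QE)\,b_k+E^k\,\widehat Vb_k,
\]
so it suffices to prove that $\widehat QE=O(\de^2)$. The curvature of $\Lb\boxtimes\overline\Lb$ is $-i(\omega\oplus(-\omega))$. With the definition of $V_h$, this gives $[\widehat Q,\nabla_Y]=\nabla_{[\widehat V,Y]}$ for every vector field $Y$ on $M\times M$. Hence
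\[
\nabla_Y\widehat QE=\widehat Q\nabla_YE-\nabla_{[\widehat V,Y]}E.
\]
Now $\nabla E$ vanishes on the diagonal and $\widehat V$ is tangent to it. So both $\widehat QE$ and $\nabla_Y\widehat QE$ vanish there, as required.

Finally, write $V_h=W+\overline W$ with $W$ of type $(0,1)$. We have $\Pi\nabla_W\Pi\in\K^0$, and the adjoint of this operator is $-\Pi\nabla_{\overline W}\Pi-T(\operatorname{div}\overline W)$. Therefore $\Pi\nabla_{V_h}\Pi\in\K^0$, and
\[
S_h=-\Pi\nabla_{V_h}\Pi-[Q_h,\Pi]\Pi\in\K^0.\qedhere
\]
\end{proof}

\section{Derivatives of Toeplitz operators and symbols}
The definition of $S_h$ and its adjoint give
\begin{equation}\label{eq:two}
ikT(h)=Q_h\Pi+S_h=\Pi Q_h-S_h^*.
\end{equation}
For $A\in\M_k$ it follows that
\begin{equation}\label{eq:der}
\pa_hA=[Q_h,A]+S_hA+AS_h^*.
\end{equation}
We use these identities to compare $\pa_h$ with $V_h$. It is important that only one derivative of $f$ appears in the bounds.

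\begin{prop}\label{p:der}
Fix $h\in C^\infty(M,\R)$. For all $f\in W^{1,s}(M)$ and $A\in\M_k$ we have
\begin{enumerate}
\item $\|f-\si T(f)\|_s\le Ck^{-1/2}\|df\|_s$;
\item $\|\pa_hT(f)-T(V_hf)\|_s\le Ck^{-1/2}\|df\|_s$;
\item $\|V_h\si(A)-\si(\pa_hA)\|_s\le C\|A\|_s$;
\item $\|V_h\si T(f)-\si(\pa_hT(f))\|_s\le Ck^{-1/2}\|df\|_s$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $h$ from $V$, $Q$ and $S$. The map $\si T$ fixes the constants and has the kernel $|\Pi(p,y)|^2/\rho(p)$, which lies in $\K^0$. So (1) follows from Lemma \ref{l:calc}(3).

By \eqref{eq:two} and $[Q,f]=Vf$,
\[
\pa_hT(f)=(\Pi Q-S^*)f\Pi-\Pi f(Q\Pi+S)=T(Vf)-S^*f\Pi-\Pi fS.
\]
Taking $f=1$ gives $S^*\Pi+\Pi S=0$. Therefore
\begin{equation}\label{eq:error}
\pa_hT(f)-T(Vf)=-S^*[f,\Pi]-\Pi[f,S],
\end{equation}
and (2) follows from Lemma \ref{l:calc}.

By \eqref{eq:Qhat}, the kernel of $[Q,A]$ restricts to $V(\rho\,\si(A))$ on the diagonal. In particular $|V\rho|\le Ck^n$, since $[Q,\Pi]\in\K^0$. Restricting \eqref{eq:der} to the diagonal, we obtain at each point $p$ that
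\begin{equation}\label{eq:diag}
V\si(A)-\si(\pa_hA)=-\rho^{-1}\big(\si(A)V\rho+(SA)(p,p)+(\Pi AS^*)(p,p)\big).
\end{equation}
By Lemma \ref{l:calc}(2), the right hand side is at most $C(|A\Pi|_p+|AS^*|_p)$ in modulus, and (3) follows from the same lemma.

For $A=T(f)$, use $S\Pi=S$ to write the right hand side of \eqref{eq:diag} as $\int K(p,y)f(y)\,d\mu(y)$, where
\[
K(p,y)=-\frac1{\rho(p)}\Big(\frac{V\rho(p)}{\rho(p)}|\Pi(p,y)|^2+S(p,y)\Pi(y,p)+\Pi(p,y)S^*(y,p)\Big).
\]
This kernel lies in $\K^0$. It annihilates the constants, because the left hand side of \eqref{eq:diag} vanishes for $A=1$. So (4) follows from Lemma \ref{l:calc}(3).
\end{proof}

\section{Estimates on the fibers}
We now fix $y\in M$ and recover the column $B(\cdot,y)$ of a matrix $B\in\M_k$, close to $y$, from the single number $\si(B)(y)$ and the derivative $\pa B$.

Let $W_a$ be the $(0,1)$-part of $V_a$ and put $S_a:=S_{x_a}$. By Lemma \ref{l:structure}, the finite set
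\[
\mathcal F:=\big\{\Pi,\ S_a^*,\ (\nabla_{W_a}\Pi)^*,\ k^{-1/2}(\nabla_{\overline W_a}\Pi)^* : 1\le a\le m\big\}
\]
is contained in $\K^0$. We define
\[
\eta_B(y):=\sum_a|\pa_aB|_y+\sum_{K\in\mathcal F}|BK|_y.
\]
Lemma \ref{l:calc}(2) shows that
\begin{equation}\label{eq:eta}
\|\eta_B\|_s\le C(\|\pa B\|_s+\|B\|_s).
\end{equation}

\begin{lemma}\label{l:ode}
For all $B\in\M_k$ and $p,y\in M$ we have
\[
|\nabla'B(p,y)|\le Ck\,\de(p,y)\,|B(p,y)|+Ck^nw(p,y)\,\eta_B(y).
\]
\end{lemma}
\begin{proof}
For a vector field $U$, the kernel $\nabla'_UB$ belongs to the operator $(\nabla_U\Pi)B$, and $\nabla''_{\overline U}B$ belongs to $\Pi B(\nabla_U\Pi)^*$. So Lemma \ref{l:calc}(2) and \eqref{eq:der} give, at the point $(p,y)$,
\begin{equation}\label{eq:four}
|\nabla'_{W_a}B|+|\nabla''_{\overline W_a}B|+k^{-1/2}|\nabla''_{W_a}B|+|\widehat Q_{x_a}B|\le Ck^n\eta_B(y).
\end{equation}
The fields $W_a$ span $T^{0,1}M$, so it remains to estimate $\nabla'_ZB$ for a unit vector $Z\in T_p^{1,0}M$. Write $Z=\sum_ac_aV_a(p)$ with complex numbers $|c_a|\le C$, and put $Z':=\sum_ac_aV_a(y)$. By \eqref{eq:Qhat},
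\[
\nabla'_ZB=\sum_ac_a\widehat Q_{x_a}B-\nabla''_{Z'}B-ik\sum_ac_a\big(x_a(p)-x_a(y)\big)B.
\]
The $(0,1)$-part of the vector field $\sum_ac_aV_a$ vanishes at $p$, so the $(0,1)$-part of $Z'$ has length at most $C\de(p,y)$. Thus \eqref{eq:four} gives $|\nabla''_{Z'}B|\le Ck^nw(p,y)\eta_B(y)$. The first term is bounded by \eqref{eq:four} as well, and the last one by $Ck\de(p,y)|B(p,y)|$.
\end{proof}

\begin{prop}\label{p:fiber}
For every $r>0$ there is a constant $C_r$ such that
\[
|B(p,y)|\le C_rk^n\big(|\si(B)(y)|+k^{-1/2}\eta_B(y)\big)
\]
for all $B\in\M_k$, whenever $\de(p,y)\le rk^{-1/2}$.
\end{prop}
\begin{proof}
Let $\tau\mapsto p_\tau$ be a minimizing unit speed geodesic from $y$ to $p$, and put $u(\tau):=|B(p_\tau,y)|$. Integrating Lemma \ref{l:ode} gives the Volterra inequality
\[
u(t)\le u(0)+Cr(1+r)k^{n-1/2}\eta_B(y)+Cr\sqrt k\int_0^tu(\tau)\,d\tau
\]
for $0\le t\le\de(p,y)$. Since $u(0)=\rho(y)|\si(B)(y)|$, Gronwall's lemma finishes the proof.
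\end{proof}

\section{The quantum integral}
In this section we pass from the fibers to the whole algebra. Our goal is the following fundamental theorem of calculus, together with its companion for symbols.

\begin{thm}\label{t:fundam}
For all large $k$ there is a linear map $\int:\pa(\M_k)\to\M_k$ such that
\[
\int\pa A=A-T\si(A)\qquad\text{and}\qquad\Big\|\int\pa A\Big\|_s\le Ck^{-1/2}\|\pa A\|_s
\]
for all $A\in\M_k$ and $s\in\{2,\infty\}$.
\end{thm}

\begin{prop}\label{p:symbol}
For all large $k$ and all $A\in\M_k$ we have
\[
\|d\si(A)\|_s\le C\|\pa A\|_s\qquad\text{and}\qquad\|V_a\si(A)-\si(\pa_aA)\|_s\le Ck^{-1/2}\|\pa A\|_s.
\]
\end{prop}

Both are proved in Subsection \ref{ss:proofs}. We first split an operator into two parts. Fix a function $\chi\in C_c^\infty(\R^m)$ supported in the unit ball, with $\chi(0)=1$ and $|\chi|\le1$. Given $R\ge1$, put $\lambda:=\sqrt k/R$. For $B\in\M_k$ we define operators on $L^2(M,\Lb^k)$ by
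\[
B^{\mathrm{near}}(p,y):=\chi\big(\lambda(x(p)-x(y))\big)B(p,y),\qquad B^{\mathrm{far}}:=B-B^{\mathrm{near}}.
\]

\subsection{The near part}
This part is governed by the integration along geodesics from the previous section.

\begin{lemma}\label{l:near}
For every $R\ge1$ there is a constant $C_R$ such that
\[
\|B^{\mathrm{near}}\|_s\le C_R\big(\|\si(B)\|_s+k^{-1/2}\|\pa B\|_s+k^{-1/2}\|B\|_s\big).
\]
\end{lemma}
\begin{proof}
As $x$ is an embedding of a compact manifold, $\de(p,y)\le C|x(p)-x(y)|$. So the kernel $B^{\mathrm{near}}$ is supported in the set $\de\le CRk^{-1/2}$, whose slices have measure at most $C_Rk^{-n}$. By Proposition \ref{p:fiber}, it is bounded there by $C_Rk^nF(y)$, where $F:=|\si(B)|+k^{-1/2}\eta_B$. Hence $\|B^{\mathrm{near}}\|_s\le C_R\|F\|_s$, by the Schur test for $s=\infty$ and by integration for $s=2$. Now apply \eqref{eq:eta}.
\end{proof}

\subsection{The far part}
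Here we use the multiplication operators $x_a$, which commute with each other. Since $[x_a,B]=[X_a,B]+[x_a,\Pi]B+B[x_a,\Pi]$ for $B\in\M_k$, Lemma \ref{l:calc}(1) gives
\begin{equation}\label{eq:mult}
\|[x_a,B]\|_s\le k^{-1}\|\pa_aB\|_s+Ck^{-1/2}\|B\|_s.
\end{equation}

\begin{lemma}\label{l:far}
With a constant $C$ that does not depend on $R$, we have
\[
\|B^{\mathrm{far}}\|_s\le CR^{-1}\big(k^{-1/2}\|\pa B\|_s+\|B\|_s\big).
\]
\end{lemma}
\begin{proof}
Write $\chi(u)=\int_{\R^m}e^{it\cdot u}\widehat\chi(t)\,dt$, where $\widehat\chi$ is a Schwartz function of integral one. Then $B^{\mathrm{near}}=\int\widehat\chi(t)\,e^{i\lambda t\cdot x}Be^{-i\lambda t\cdot x}\,dt$, and therefore
\[
B^{\mathrm{far}}=-i\lambda\sum_a\int_{\R^m}t_a\widehat\chi(t)\int_0^1e^{i\tau\lambda t\cdot x}[x_a,B]e^{-i\tau\lambda t\cdot x}\,d\tau\,dt.
\]
Conjugation by a unitary preserves both norms. So $\|B^{\mathrm{far}}\|_s\le C\lambda\sum_a\|[x_a,B]\|_s$, and the claim follows from \eqref{eq:mult}.
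\end{proof}

\subsection{Proofs of the main estimates}\label{ss:proofs}

\begin{lemma}\label{l:apriori}
For all large $k$ and all $B\in\M_k$ we have
\[
\|B\|_s\le C\big(\|\si(B)\|_s+k^{-1/2}\|\pa B\|_s\big).
\]
\end{lemma}
\begin{proof}
Fix $R$ so that $CR^{-1}\le1/4$ in Lemma \ref{l:far}. Then take $k$ so large that $C_Rk^{-1/2}\le1/4$ in Lemma \ref{l:near}. Add the two estimates and move $\|B\|_s/2$ to the left hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fundam} and Proposition \ref{p:symbol}]
Put $f:=\si(A)$, which is a smooth function, and $B:=A-T(f)$. By Proposition \ref{p:der}(1) and (2),
\begin{equation}\label{eq:B}
\|\si(B)\|_s\le Ck^{-1/2}\|df\|_s,\qquad\|\pa B\|_s\le\|\pa A\|_s+C\|df\|_s.
\end{equation}
So Lemma \ref{l:apriori} yields
\begin{equation}\label{eq:first}
\|B\|_s\le Ck^{-1/2}(\|\pa A\|_s+\|df\|_s).
\end{equation}
We now write $A=B+T(f)$ and apply parts (3) and (4) of Proposition \ref{p:der} to the two summands. This gives
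\begin{equation}\label{eq:second}
\|V_af-\si(\pa_aA)\|_s\le C\|B\|_s+Ck^{-1/2}\|df\|_s\le Ck^{-1/2}(\|\pa A\|_s+\|df\|_s).
\end{equation}
The fields $V_a$ span $TM$, so
\[
\|df\|_s\le C\sum_a\|V_af\|_s\le C\|\pa A\|_s+Ck^{-1/2}\|df\|_s.
\]
For large $k$ we conclude that $\|df\|_s\le C\|\pa A\|_s$. Inserting this in \eqref{eq:second} proves the proposition. Inserting it in \eqref{eq:first} gives $\|A-T\si(A)\|_s\le Ck^{-1/2}\|\pa A\|_s$. In particular $A-T\si(A)$ depends only on $\pa A$, and we define $\int\pa A$ to be this element.
\end{proof}

\section{Convergence of the Dirac operators}
In this section we use the case $s=2$. The maps $T$, $\si$ and $\pa_a$ act on spinors through the first tensor factor. We begin with an elliptic estimate that is uniform in $k$.

\begin{lemma}\label{l:elliptic}
For all large $k$ and all $\Psi\in\M_k\ot\Sp$ we have $\|\pa\Psi\|_2\le C(\|D_k\Psi\|_2+\|\Psi\|_2)$.
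\end{lemma}
\begin{proof}
The derivations $\pa_a$ are skew-adjoint, and
\[
D_k^2=-\sum_a\pa_a^2\ot1-\sum_{a<b}[\pa_a,\pa_b]\ot\ga_a\ga_b.
\]
It is therefore enough to prove that $\|[\pa_a,\pa_b]A\|_2\le C\|\pa A\|_2$ for $A\in\M_k$, since then $\|\pa\Psi\|_2^2\le\|D_k\Psi\|_2^2+C\|\pa\Psi\|_2\|\Psi\|_2$.

We have $[\pa_a,\pa_b]A=ik[\pa_aX_b,A]$. By \eqref{eq:error} and Lemma \ref{l:calc}(1), $\pa_aX_b=T(h)+Y$ with $h:=V_ax_b$ and $Y=\Pi Y\Pi\in\K^{-1/2}$. Write $A=T(f)+B$ with $f:=\si(A)$. By Theorem \ref{t:fundam}, Proposition \ref{p:symbol} and \eqref{eq:B},
\[
\|df\|_2+\|\pa B\|_2+k^{1/2}\|B\|_2\le C\|\pa A\|_2.
\]
There are now four terms, and each is bounded by a multiple of the left hand side.

For $k[T(h),T(f)]$ this follows from Proposition \ref{p:der}(2). For $k[Y,T(f)]=k\Pi[Y,f]\Pi$ it follows from Lemma \ref{l:calc}(3). For $k[Y,B]$ it follows from $\|Y\|_\infty\le Ck^{-1/2}$. Finally, $k[T(h),B]=k\Pi[h,B]\Pi$. The inequality $|h(p)-h(y)|\le C|x(p)-x(y)|$ gives $\|[h,B]\|_2\le C\sum_j\|[x_j,B]\|_2$, and \eqref{eq:mult} applies.
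\end{proof}

The next theorem expresses norm resolvent convergence on varying Hilbert spaces, in the manner of \cite{Po}.

\begin{thm}\label{t:dirac}
For $z=\pm i$ and all large $k$ we have
\[
\|(D_k-z)^{-1}-T(D-z)^{-1}T^*\|+\|(1-T^*T)(D-z)^{-1}\|\le Ck^{-1/2}.
\]
If $I\subseteq\R$ is a compact interval whose endpoints are not eigenvalues of $D$, then $D_k$ and $D$ have the same number of eigenvalues in $I$, counted with multiplicity, for all large $k$.
\end{thm}
\begin{proof}
Put $R_z:=(D-z)^{-1}$ and $R_{k,z}:=(D_k-z)^{-1}$. Since $R_z$ is bounded from $L^2$ to $W^{1,2}$, Proposition \ref{p:der}(1) and \eqref{eq:norms} give the bound on $(1-T^*T)R_z$. By Proposition \ref{p:der}(2), the operator
\[
R_{k,z}T-TR_z=R_{k,z}(TD-D_kT)R_z
\]
has norm $O(k^{-1/2})$. By Lemma \ref{l:elliptic}, Theorem \ref{t:fundam} and \eqref{eq:norms}, so does $(1-TT^*)R_{k,\bar z}$, and hence so does its adjoint. The first claim now follows from
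\[
R_{k,z}-TR_zT^*=R_{k,z}(1-TT^*)+(R_{k,z}T-TR_z)T^*.
\]

Consider the functions $u\in C_0(\R)$ with $\|u(D_k)-Tu(D)T^*\|\to0$. They form a closed subspace containing $t\mapsto(t\mp i)^{-1}$. This subspace is an algebra, because $T^*T\to1$ strongly and each $u(D)$ is compact. By the Stone--Weierstrass theorem it is all of $C_0(\R)$.

Choose a real $u\in C_0(\R)$ that agrees with the indicator function of $I$ on the spectrum of $D$ and satisfies $\{u\ge1/2\}=I$. Then $u(D)$ is a projection of some finite rank $N$. The operator $Tu(D)T^*$ has $N$ eigenvalues tending to $1$, and all its other eigenvalues are zero. So $u(D_k)$ has exactly $N$ eigenvalues in $[1/2,\infty)$ for large $k$.
\end{proof}

The \emph{matrix Laplacian} is $\Delta_k:=-\sum_a\pa_a^2=k^2\sum_a[X_a,[X_a,\cdot\,]]$. Its classical counterpart is $\Delta:=-\sum_aV_a^2$, the operator of the quadratic form $\int|df|_G^2\,d\mu$. When $x$ is isometric for $g$, this is the Laplace--Beltrami operator of $g$. We list eigenvalues in increasing order with multiplicity.

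\begin{thm}\label{t:laplace}
For every $j$ we have $\lambda_j(\Delta_k)=\lambda_j(\Delta)+O(k^{-1/2})$.
\end{thm}
\begin{proof}
Let $\ep_k$ stand for $C_jk^{-1/2}$. On the span of the first $j$ eigenfunctions of $\Delta$ we have $\|df\|_2\le C_j\|f\|_2$. On this span, Proposition \ref{p:der}(1) and (2) and \eqref{eq:norms} give
\[
\|T(f)\|_2\ge(1-\ep_k)\|f\|_2,\qquad\|\pa T(f)\|_2\le\big(\lambda_j(\Delta)^{1/2}+\ep_k\big)\|f\|_2.
\]
By the min-max principle, $\lambda_j(\Delta_k)\le\lambda_j(\Delta)+\ep_k$. Consequently $\|\pa A\|_2\le C_j\|A\|_2$ on the span of the first $j$ eigenvectors of $\Delta_k$. On that span, Theorem \ref{t:fundam} and Proposition \ref{p:symbol} give
\[
\|\si(A)\|_2\ge(1-\ep_k)\|A\|_2,\qquad\Big(\sum_a\|V_a\si(A)\|_2^2\Big)^{1/2}\le\big(\lambda_j(\Delta_k)^{1/2}+\ep_k\big)\|A\|_2.
\]
The min-max principle now gives the reverse inequality.
\end{proof}

\section{The manifold as a limit of spectral metric spaces}
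We return to the operator norm. For a Lipschitz function $f$ and a point $p\in M$, the bound $\Pi\in\K^0$ gives
\begin{equation}\label{eq:coherent}
\|(T(f)-f(p))e_p\|\le\|(f-f(p))e_p\|\le Ck^{-1/2}\|df\|_\infty.
\end{equation}

\begin{lemma}\label{l:lip}
There is a constant $C_1$ such that, for all large $k$,
\[
L_k(T(f))\le(1+C_1k^{-1/2})L(f),\qquad L(\si(A))\le(1+C_1k^{-1/2})L_k(A)
\]
for all real Lipschitz functions $f$ and all selfadjoint $A\in\M_k$. Moreover, $L_k$ vanishes only on the scalars.
\end{lemma}
\begin{proof}
The maps $T$ and $\si$ are completely contractive. So the two inequalities follow from Proposition \ref{p:der}(2) and Proposition \ref{p:symbol}, together with $\|df\|_\infty\le CL(f)$ and $\|\pa A\|_\infty\le CL_k(A)$. If $L_k(A)=0$, then $\si(A)$ is constant because $M$ is connected, and $A=T\si(A)$ by Theorem \ref{t:fundam}.
\end{proof}

\begin{prop}\label{p:upper}
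For all large $k$ we have $\Lambda\big((\M_k,L_k),(C(M),L)\big)\le Ck^{-1/2}$.
\end{prop}
\begin{proof}
We apply Theorem \ref{t:bridge} to $\mathfrak D:=C(M,\M_k)$ and the projection $p\mapsto P(p)$, which is the bridge Rieffel uses for coadjoint orbits, \cite{Ri16}. Notice that
\[
\|AP-Pf\|=\sup_p\|(A-f(p))e_p\|.
\]
Fix $p_0\in M$. For a real Lipschitz function $f$, put
\[
f^\circ:=f(p_0)+(1+C_1k^{-1/2})^{-1}\big(f-f(p_0)\big).
\]
Then $\|f-f^\circ\|_\infty\le Ck^{-1/2}L(f)$.

If $L(f)\le1$, then $A:=T(f^\circ)$ satisfies $L_k(A)\le1$ by Lemma \ref{l:lip}, and $\|AP-Pf\|\le Ck^{-1/2}$ by \eqref{eq:coherent}. Conversely, let $A$ be selfadjoint with $L_k(A)\le1$, and put $f:=\si(A)$. Then $L(f^\circ)\le1$, and by Theorem \ref{t:fundam} and \eqref{eq:coherent},
\[
\|AP-Pf^\circ\|\le\|A-T(f)\|_\infty+\|T(f)P-Pf\|+\|f-f^\circ\|_\infty\le Ck^{-1/2}.
\]
This verifies the first condition.

A probability measure $\nu$ on $M$ defines a state $F\mapsto\int\langle e_p,F(p)e_p\rangle\,d\nu(p)$ of $\mathfrak D$, which takes the value $1$ at $P$. Its restrictions to $C(M)$ and $\M_k$ are $\nu$ and $\nu\circ\si$. So every state of $C(M)$ is such a restriction. For a state $\varphi$ of $\M_k$, take $\nu:=\varphi\circ T$. Theorem \ref{t:fundam} shows that $mk_{L_k}(\varphi,\nu\circ\si)\le Ck^{-1/2}$, which verifies the second condition.
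\end{proof}

The lower bound holds against all commutative spaces at once. It rests on the fact that two spin components cannot be measured jointly, in the quantitative form due to Busch, \cite{Bu}.

\begin{prop}\label{p:lower}
There is a $c>0$ such that $\distq\big((\M_k,L_k),C(Y)\big)\ge ck^{-1/2}$ for all large $k$ and all compact metric spaces $Y$.
\end{prop}
\begin{proof}
Since $\Pi\in\K^0$, there is an $r>0$ such that $|\langle e_p,e_y\rangle|\le1/2$ whenever $\de(p,y)=rk^{-1/2}$. Choose two such points and let $N$ be the plane spanned by $e_p$ and $e_y$. By \eqref{eq:coherent}, the restriction of $X_a-x_a(p)$ to $N$ has norm at most $Ck^{-1/2}$. Let $Z_1,Z_2$ be anticommuting selfadjoint unitaries on $N$, extended by zero to $H_k$. Then $L_k(Z_i)\le Ck^{1/2}$.

Let $\widetilde L$ be an admissible seminorm for which the two state spaces are at Hausdorff distance less than $\ep$. Comparing each state with a nearby state of the other algebra, we see that for a selfadjoint pair $(A,f)$ and $t\in\R$,
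\begin{equation}\label{eq:transfer}
A\ge t\ \Rightarrow\ f\ge t-\ep\widetilde L(A,f),\qquad f\ge t\ \Rightarrow\ A\ge t-\ep\widetilde L(A,f).
\end{equation}
By admissibility there are real functions $f_1,f_2$ with $\widetilde L(Z_i,f_i)\le Ck^{1/2}$. Their Lipschitz constants are at most $Ck^{1/2}$, and $|f_i|\le1+C\ep k^{1/2}$ by \eqref{eq:transfer}. The function
\[
f_3:=\tfrac12\big(|f_1+f_2|-|f_1-f_2|\big)
\]
also has Lipschitz constant at most $Ck^{1/2}$. So there is a selfadjoint $Z_3\in\M_k$ with $\widetilde L(Z_3,f_3)\le Ck^{1/2}$.

We have $\max(|f_1|,|f_2|)\pm f_3=|f_1\pm f_2|$. Hence the four functions $1+f_3\pm(f_1+f_2)$ and $1-f_3\pm(f_1-f_2)$ are bounded below by $-C\ep k^{1/2}$. By \eqref{eq:transfer},
\[
1+Z_3\pm(Z_1+Z_2)\ge-C\ep k^{1/2},\qquad1-Z_3\pm(Z_1-Z_2)\ge-C\ep k^{1/2}.
\]
On $N$, each of $Z_1+Z_2$ and $Z_1-Z_2$ has the eigenvalues $\sqrt2$ and $-\sqrt2$. Evaluate each of the four inequalities on the unit eigenvector that makes the last term on its left hand side equal to $-\sqrt2$, and add the results. The contributions of $Z_3$ are the trace of its compression to $N$, taken once with each sign, so they cancel. We obtain $4-4\sqrt2\ge-4C\ep k^{1/2}$, and hence $\ep\ge ck^{-1/2}$.
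\end{proof}

\begin{thm}\label{t:main}
Let $M$ be a closed connected symplectic manifold with a prequantum line bundle, quantized as in Theorem \ref{t:kernel}, and let $x:M\to\R^m$ be a smooth embedding. For all large $k$ the pair $(\M_k,L_k)$ is a compact spectral metric space, and
\[
ck^{-1/2}\le\distq\big((\M_k,L_k),(C(M),L)\big)\le2\Lambda\big((\M_k,L_k),(C(M),L)\big)\le Ck^{-1/2}.
\]
Here $L$ is the Lipschitz seminorm of the Riemannian metric $G$, and every Riemannian metric on $M$ is obtained for some embedding $x$.
\end{thm}
\begin{proof}
The first assertion follows from Lemma \ref{l:lip}. The three inequalities are Proposition \ref{p:lower}, Theorem \ref{t:bridge} and Proposition \ref{p:upper}. The last assertion is Lemma \ref{l:nash}.
\end{proof}

\end{document}
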